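\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\BS{\mathcal{B}}
\newcommand\Lo{L^{\frac32,1}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of global existence and uniqueness for the anisotropic axisymmetric Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
{\it We give a short proof of the theorem of Abidi and Paicu on axisymmetric Navier--Stokes flows with vertical viscosity only. Uniqueness follows from one $L^p$ estimate on the difference of two velocities. No derivative of the vorticity has to be propagated, and the hypothesis on $\partial_r\omega_0$ turns out to be unnecessary.}

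\vskip 0.4cm
\noindent{\bf R\'esum\'e:}
{\it Nous donnons une preuve courte du th\'eor\`eme d'Abidi et Paicu sur les \'ecoulements axisym\'etriques \`a viscosit\'e purement verticale. L'unicit\'e r\'esulte d'une seule estimation $L^p$ sur la diff\'erence des vitesses, sans hypoth\`ese sur $\partial_r\omega_0$.}

\section{Introduction}

The velocity $u$ and the pressure $\Pi$ of an incompressible fluid in $\R^3$, with horizontal viscosity $\nu_h$ and vertical viscosity $\nu_v$, satisfy
$$
{\rm(NS)}\quad\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\nu_h(\partial_x^2+\partial_y^2)u-\nu_v\partial_z^2u=-\nabla\Pi,\\
&\dv u=0,\qquad u_{|t=0}=u_0.
\end{aligned}\right.
$$
When both viscosities are positive, global weak solutions go back to J.~Leray \cite{Le}, and the theory of strong solutions in critical spaces to H.~Fujita and T.~Kato \cite{FK}. When $\nu_h>0$ and $\nu_v=0$, well-posedness in anisotropic spaces, for short times or small data, is due to J.-Y.~Chemin et al.\ \cite{CDGG}, D.~Iftimie \cite{If} and M.~Paicu \cite{Pa}.

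This paper concerns the more degenerate case $\nu_h=0$, $\nu_v=1$:
$$
{\rm(NS_v)}\quad\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\partial_z^2u=-\nabla\Pi,\\
&\dv u=0,\qquad u_{|t=0}=u_0.
\end{aligned}\right.
$$
Data and solutions always have the following symmetry.

\begin{definition}
Let $(r,\theta,z)$ be the cylindrical coordinates. A function is \emph{axisymmetric} if it depends on $(r,z)$ only. A velocity field is \emph{axisymmetric} if it has the form $u^r(r,z)e_r+u^z(r,z)e_z$. In particular it has no swirl.
\end{definition}

The vorticity of such a field can be written $\omega=\nabla\times u=r\Omega\,e_\theta$, with $\Omega$ an axisymmetric function. For smooth solutions,
\begin{equation}\label{vort}
\partial_t\omega+u\cdot\nabla\omega-\partial_z^2\omega=\frac{u^r}{r}\,\omega,
\qquad
\partial_t\Omega+u\cdot\nabla\Omega-\partial_z^2\Omega=0.
\end{equation}
The absence of stretching in the second equation is the basis of the global results of M.~Ukhovskii and V.~Yudovich \cite{UY} and O.~Ladyzhenskaya \cite{La}. For $\rm(NS_v)$, H.~Abidi and M.~Paicu \cite[Th\'eor\`eme~1.1]{AP} (see also \cite{AP2}) proved the theorem below, with uniqueness under the additional hypothesis $\partial_r\omega_0\in\Lo$. The Lorentz space $\Lo$ and the notion of solution are recalled in Section~2.

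\begin{theo}\label{main}
Let $u_0$ be an axisymmetric divergence-free field, given by the Biot--Savart law from its vorticity $\omega_0$. Assume that $\omega_0$ and $\omega_0/r$ belong to $\Lo(\R^3)$. Then $\rm(NS_v)$ has a global solution such that
$$
\omega,\ \frac\omega r\in L^\infty_{loc}(\R_+;\Lo),
\qquad
\partial_z\omega,\ \partial_z\frac\omega r\in L^2_{loc}(\R_+;\Lo).
$$
For every $t\ge0$ it satisfies
\begin{align}
\|\omega(t)\|_{\Lo}+\|\partial_z\omega\|_{L^2_t(\Lo)}
&\le C\|\omega_0\|_{\Lo}\exp\big(Ct^{\frac12}\|r^{-1}\omega_0\|_{\Lo}\big),\label{est1}\\
\|r^{-1}\omega(t)\|_{\Lo}+\|r^{-1}\partial_z\omega\|_{L^2_t(\Lo)}
&\le C\|r^{-1}\omega_0\|_{\Lo}.\label{est2}
\end{align}
The solution is unique in this class.
\end{theo}

\begin{remark}
The longest part of \cite{AP} is the proof of uniqueness. There one subtracts two vorticity equations, which brings in $\partial_r\omega$. One must then propagate $\partial_r\omega$ and $\partial_z\partial_r\omega$, first for short times and then globally. The extension to magnetohydrodynamics by H.~Abidi, G.~Gui and X.~Ke \cite{AGK} also assumes and propagates this regularity.

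We subtract the velocity equations instead, and estimate the difference $w$ in $L^{3/2}$. The pressure and the source term both reduce to products $w\cdot\nabla u$. In the variables $(r^2/2,z)$, these products are controlled by the embedding $W^{1,p}\subset L^\infty$ on a line and by the norms in \eqref{est1}--\eqref{est2}. The propagation step is therefore not needed.
\end{remark}

\begin{remark}
For existence we keep the plan of \cite{AP}, which is to bound $u^r/r$ by means of $\partial_z\Omega$; see \cite{SY,Da} for its inviscid antecedents. We obtain the kernel bound by integrating by parts in the angle, without splitting the domain. We obtain the Lorentz bounds from dyadic truncations in the style of \cite{BG}, without interpolation of operators.

For uniqueness, the closest argument is the $L^2$ estimate for planar flows with one viscous direction and square-integrable vorticity \cite{LZZ}; see also \cite{CG,DW}. Inequality \eqref{lady} is an $L^p$ form of the Ladyzhenskaya-type inequality used there. Inequality \eqref{weight} is a case of the classical weighted bounds for singular integrals, and we prove it by the commutator device of \cite{St57}. Lemma~\ref{diss} is essentially \cite[Lemme~3.1]{AP}, and its proof is included.
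\end{remark}

The uniqueness argument uses neither Lorentz spaces nor the particular exponent $3/2$. It gives the following statement, which contains the last assertion of Theorem~\ref{main}.

\begin{theo}\label{uniq}
Let $\frac65\le p<2$ and $T>0$. For given $u_0$, the system $\rm(NS_v)$ has at most one solution on $[0,T]$ such that
$$
\omega,\ \frac\omega r\in L^\infty(0,T;L^p),
\qquad
\partial_z\omega,\ \partial_z\frac\omega r\in L^2(0,T;L^p).
$$
\end{theo}

The case $p=6/5$ covers the less regular solutions of \cite[Th\'eor\`eme~1.2]{AP}, whose uniqueness was left open in that paper.

\section{Notation and preliminaries}

We write $X=(x,y,z)$, $L^q_t(E)=L^q(0,t;E)$ and $H^\infty=\bigcap_kH^k(\R^3)$. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends at most on the exponent $p$.

\begin{definition}
The Lorentz space $\Lo$ consists of the measurable functions such that
$$
\|f\|_{\Lo}:=\int_0^\infty\big|\{|f|>\lambda\}\big|^{\frac23}\,d\lambda
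\ \simeq\ \sum_{k\in\Z}2^k\big|\{|f|>2^k\}\big|^{\frac23}<\infty.
$$
\end{definition}

This is a constant multiple of the usual norm defined by rearrangement. It dominates the $L^{3/2}$ norm and has the Fatou property. We need only two inequalities:
\begin{equation}\label{lor}
\|g\mathbf 1_E\|_{\Lo}\lesssim|E|^{\frac16}\|g\|_{L^2(E)},
\qquad
\big\||\cdot|^{-1}*|g|\big\|_{L^\infty}\lesssim\|g\|_{\Lo}.
\end{equation}
The first holds because $|\{|g\mathbf 1_E|>\lambda\}|\le\min(|E|,\lambda^{-2}\|g\|_{L^2(E)}^2)$. For the second, apply $\int_E|X-X'|^{-1}dX'\lesssim|E|^{2/3}$ to $E=\{|g|>\lambda\}$ and integrate in $\lambda$.

The Biot--Savart operator and the Riesz potential are
$$
\BS\omega(X)=\frac1{4\pi}\int_{\R^3}\frac{\omega(X')\times(X-X')}{|X-X'|^3}\,dX',
\qquad Ig=|\cdot|^{-2}*g.
$$
Let $1<p<2$ and $\frac1{p^*}=\frac1p-\frac13$. We use the following classical facts, for which see \cite{St70}.
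\begin{itemize}
\item $\BS$ and $I$ are bounded from $L^p$ to $L^{p^*}$.
\item $\nabla\BS$, $\nabla I$, $\QQ=\nabla\Delta^{-1}\dv$ and $\PP={\rm Id}-\QQ$ are bounded on $L^p$. The operator $\nabla\BS$ is the sum of a constant matrix and a principal value convolution whose kernel is $O(|X|^{-3})$.
\item If $f\in L^{p^*}$ and $\nabla f\in L^p$, then $\|f/r\|_{L^p}\le\frac p{2-p}\|\nabla f\|_{L^p}$. This is Hardy's inequality for the measure $r\,dr$.
\end{itemize}

\begin{definition}\label{sol}
A \emph{solution} of $\rm(NS_v)$ on $[0,T]$ is an axisymmetric field $u=\BS\omega$, with $\omega=\nabla\times u\in L^\infty_T(L^p)$ for some $p\in[\frac65,2)$, such that
$$
\int_0^T\!\!\int\big(u\cdot\partial_t\varphi+u\otimes u:\nabla\varphi+u\cdot\partial_z^2\varphi\big)\,dX\,dt+\int u_0\cdot\varphi(0)\,dX=0
$$
for all divergence-free $\varphi\in C_c^\infty([0,T)\times\R^3)$. The integrals make sense because $p^*\ge2$.
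\end{definition}

Finally we recall the classical local theory, with the Beale--Kato--Majda criterion.

\begin{proposition}\label{local}
For every divergence-free $u_0\in H^\infty$, the system $\rm(NS_v)$ has a unique maximal smooth solution $u\in C^1([0,T^*);H^\infty)$. If $T^*<\infty$, then $\int_0^{T^*}\|\omega\|_{L^\infty}dt=\infty$. If $u_0$ is axisymmetric, so is $u$.
\end{proposition}

The first two assertions are proved in \cite[Chapter~3]{MB} for the viscous term $\nu\Delta u$, uniformly in $\nu\ge0$. The proof is the same for $\partial_z^2u$, which also commutes with derivatives and mollifiers and is discarded from the energy estimates because of its sign. The last assertion follows from uniqueness, since $\rm(NS_v)$ is invariant under reflection in every plane containing the axis.

\section{Proof of Theorems \ref{main} and \ref{uniq}}

\subsection{A priori estimates}

We begin with the stretching coefficient $u^r/r$.

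\begin{proposition}\label{biot}
Let $u\in H^\infty$ be axisymmetric and divergence-free, with $\partial_z\omega$ and $\partial_z\Omega$ in $\Lo$. Then $\|u^r/r\|_{L^\infty}\lesssim\|\partial_z\Omega\|_{\Lo}$.
\end{proposition}

\begin{proof}
By symmetry we may take $X=(r,0,z)$, so that $u^r(X)=u^1(X)$. Put $D=|X-X'|$. Since $\omega^2=x\Omega$, an integration by parts in $z'$ gives
$$
4\pi u^r(X)=\int\frac{z-z'}{D^3}\,x'\,\Omega(X')\,dX'=-\int\frac{x'}{D}\,\partial_z\Omega(X')\,dX'.
$$
Now $x'=\partial_{\theta'}y'$ and $\partial_{\theta'}D^{-1}=-ry'D^{-3}$, while $\partial_z\Omega$ does not depend on $\theta'$. An integration by parts in $\theta'$ therefore yields
$$
4\pi u^r(X)=-r\int\frac{y'^2}{D^3}\,\partial_z\Omega(X')\,dX'.
$$
As $|y'|\le D$, the result follows from \eqref{lor}.
\end{proof}

The next proposition applies to both equations in \eqref{vort}.

\begin{proposition}\label{td}
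Let $u$ be a $C^1$ divergence-free field on $[0,T]\times\R^3$, let $b\in C([0,T];L^\infty)$, and put $B(t)=\int_0^t\|b\|_{L^\infty}d\tau$. Let $f$ be a classical solution of
$$
\partial_tf+u\cdot\nabla f-\partial_z^2f=bf,\qquad f_{|t=0}=f_0\in\Lo,
$$
which tends to $0$ as $|X|\to\infty$, uniformly in $t$. Then
$$
\|f(t)\|_{L^\infty}\lesssim e^{B(t)}\|f_0\|_{L^\infty},
\qquad
\|f(t)\|_{\Lo}+\|\partial_zf\|_{L^2_t(\Lo)}\lesssim e^{B(t)}\|f_0\|_{\Lo}.
$$
\end{proposition}

\begin{proof}
After replacing $f$ by $e^{-B}f$, it suffices to prove the bounds without the exponential when $b\le0$. Fix an even convex $C^2$ function $\beta$ such that
$$
\beta=0\ \text{on }[-1,1],\qquad\beta(2)\ge1,\qquad\beta''\ge1\ \text{on }[2,4],\qquad\beta(s)\lesssim|s|.
$$
For $k\in\Z$, multiply the equation by the compactly supported function $2^{-k}\beta'(2^{-k}f)$. Since $s\beta'(s)\ge0$ and $\dv u=0$,
$$
\int\beta(2^{-k}f(t))+4^{-k}\int_0^t\!\!\int\beta''(2^{-k}f)|\partial_zf|^2\le a_k:=\int\beta(2^{-k}f_0).
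$$
With $E_k(t)=\{2^{k+1}<|f(t)|\le2^{k+2}\}$, it follows that
$$
\big|\{|f(t)|>2^{k+1}\}\big|\le a_k,
\qquad
\int_0^t\|\partial_zf\|_{L^2(E_k(\tau))}^2\,d\tau\le4^ka_k.
$$
We have $a_k=0$ when $2^k\ge\|f_0\|_{L^\infty}$, which gives the $L^\infty$ bound. Next, $\partial_zf=\sum_k\mathbf 1_{E_k}\partial_zf$ almost everywhere, so \eqref{lor} gives
$$
\|f(t)\|_{\Lo}+\|\partial_zf\|_{L^2_t(\Lo)}\lesssim\sum_k2^ka_k^{2/3}.
$$
Put $\mu_j=|\{|f_0|>2^j\}|$. Then $a_k\lesssim\sum_{j\ge k}2^{j-k}\mu_j$, and by subadditivity of $s\mapsto s^{2/3}$,
\[
\sum_k2^ka_k^{2/3}\lesssim\sum_j2^j\mu_j^{2/3}\sum_{k\le j}2^{(k-j)/3}\lesssim\|f_0\|_{\Lo}.\qedhere
\]
\end{proof}

\begin{corollary}\label{smooth}
If $u_0\in H^\infty$ satisfies the hypotheses of Theorem~\ref{main}, then its smooth solution is global and satisfies \eqref{est1} and \eqref{est2}.
\end{corollary}

\begin{proof}
Let $T<T^*$. The functions $u^r/r=u^1/x$ and $\Omega=\omega^2/x$ are smooth across the axis, and $u^r/r\in C([0,T];L^\infty)$ because $|u^r/r|\le|\nabla u|$. Both $\omega$ and $\Omega$ tend to $0$ at infinity, uniformly on $[0,T]$, because $|\Omega|\le|\nabla\omega|$. So Proposition~\ref{td} applies to $\Omega$ with $b=0$, and to the components of $\omega$ with $b=u^r/r$.

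The first application is \eqref{est2}. The second shows that $\partial_z\omega\in L^2_T(\Lo)$, so that Proposition~\ref{biot} gives
$$
\int_0^t\Big\|\frac{u^r}r\Big\|_{L^\infty}d\tau\lesssim t^{\frac12}\|\partial_z\Omega\|_{L^2_t(\Lo)}\lesssim t^{\frac12}\|r^{-1}\omega_0\|_{\Lo}.
$$
With this bound on $B(t)$, Proposition~\ref{td} yields \eqref{est1}. It also bounds $\|\omega\|_{L^\infty}$ on bounded subintervals of $[0,T^*)$. Hence $T^*=\infty$.
\end{proof}

\subsection{Existence}

Write $\omega_0=r\Omega_0e_\theta$. By truncation and radial mollification, choose axisymmetric functions $g_n\in C_c^\infty(\{r>0\})$ converging to $(1+r)\Omega_0$ in $\Lo$. Put
$$
\omega_0^n=\frac{r}{1+r}\,g_ne_\theta,\qquad u_0^n=\BS\omega_0^n\in H^\infty.
$$
Then $\omega_0^n\to\omega_0$ and $\omega_0^n/r\to\omega_0/r$ in $\Lo$, and $u_0^n\to u_0$ in $L^3$. Let $u^n$ be the solutions given by Corollary~\ref{smooth}.

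Fix $T>0$. By \eqref{est1}, $u^n$ is bounded in $L^\infty_T(L^3)$ and $\nabla u^n$ is bounded in $L^\infty_T(L^{3/2})$. Hence $\partial_tu^n=\partial_z^2u^n-\PP\dv(u^n\otimes u^n)$ is bounded in $L^\infty_T(W^{-1,3/2})$. By the theorems of Rellich and Ascoli and a diagonal argument, a subsequence converges in $C([0,T];L^2_{loc})$ for every $T$.

The limit $u$ is axisymmetric and satisfies the identity in Definition~\ref{sol}. For each $t$, the field $u(t)\in L^3$ is divergence-free and its curl $\omega(t)$ is in $L^{3/2}$, so $u(t)=\BS\omega(t)$. Moreover $\omega^n(t)$ and $\omega^n(t)/r$ converge weakly in $L^{3/2}$ to $\omega(t)$ and $\omega(t)/r$, and their vertical derivatives converge weakly in $L^2_t(L^{3/2})$. The norms in \eqref{est1}--\eqref{est2} are convex and have the Fatou property, so they are lower semicontinuous for these convergences. Both estimates therefore pass to the limit. This proves the existence part of Theorem~\ref{main}.

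\subsection{Uniqueness}

Fix $p\in[\frac65,2)$; for Theorem~\ref{main}, take $p=\frac32$. We write
$$
\|f\|_Z=\|f\|_{L^p}+\|\partial_zf\|_{L^p}.
$$
The proof rests on the following product estimate, in which neither $w$ nor $\omega$ is differentiated horizontally.

\begin{proposition}\label{prod}
Let $w\in W^{1,p}$ and $v=\BS\omega$ be axisymmetric divergence-free fields. Then
$$
\|w\cdot\nabla v\|_{L^p}\lesssim\|w\|_Z\big(\|\omega\|_Z+\|\omega/r\|_Z\big).
$$
\end{proposition}

\begin{proof}
Put $m=1+\frac1r$. We first check that
\begin{equation}\label{weight}
\|m\nabla v\|_Z\lesssim\|\omega\|_Z+\|\omega/r\|_Z.
\end{equation}
Let $G=\omega/r$. Since $|r-r'|\le|X-X'|$, the bound on the kernel of $\nabla\BS$ gives $|\nabla\BS(rG)-r\nabla\BS G|\lesssim I|G|$. By Hardy's inequality,
$$
\|r^{-1}\nabla v\|_{L^p}\lesssim\|\nabla\BS G\|_{L^p}+\big\|\nabla I|G|\big\|_{L^p}\lesssim\|G\|_{L^p}.
$$
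Also $\|\nabla v\|_{L^p}\lesssim\|\omega\|_{L^p}$. The same two bounds apply to $\partial_zv=\BS\partial_z\omega$, and \eqref{weight} follows.

Now use the variable $s=r^2/2$, for which $dX=ds\,dz\,d\theta$ and $\partial_s=r^{-1}\partial_r$. For axisymmetric functions $f$ and $g$, the embedding $W^{1,p}\subset L^\infty$ on a half-line and on a line gives
\begin{equation}\label{lady}
\|fg\|_{L^p}\lesssim\big\|\sup_s|f|\big\|_{L^p(dz)}\big\|\sup_z|g|\big\|_{L^p(ds)}
\lesssim\big(\|f\|_{L^p}+\|\partial_sf\|_{L^p}\big)\|g\|_Z.
\end{equation}
The cylindrical components of $w\cdot\nabla v$ are
$$
\frac{w^r}m\,(m\,\partial_ra)+(\partial_za)\,w^z,\qquad a\in\{v^r,v^z\}.
$$
In the first product take $f=w^r/m$ and $g=m\,\partial_ra$. The condition $\dv w=0$ reads $\partial_s(rw^r)=-\partial_zw^z$, so
$$
\partial_sf=\partial_s\Big(\frac{rw^r}{1+r}\Big)=-\frac{\partial_zw^z}{1+r}-\frac{w^r}{(1+r)^2},
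$$
and $\|f\|_{L^p}+\|\partial_sf\|_{L^p}\lesssim\|w\|_Z$. In the second product take $f=\partial_za$ and $g=w^z$, and note that $|\partial_sf|\le m|\nabla\partial_zv|$. In both cases \eqref{lady} gives $\|fg\|_{L^p}\lesssim\|w\|_Z\|m\nabla v\|_Z$. We conclude by \eqref{weight}.
\end{proof}

For a scalar function $f\in L^p$, put $J(f)=\|f\|_{L^p}^{2-p}|f|^{p-1}\operatorname{sign}f$. This is the differential of $\frac12\|\cdot\|_{L^p}^2$ at $f$, and its norm in the dual of $L^p$ is $\|f\|_{L^p}$. The following lemma is proved at the end of the section.

\begin{lemma}\label{diss}
If $f$, $\partial_zf$ and $\partial_z^2f$ belong to $L^p$, then
$$
-\int J(f)\,\partial_z^2f\ge(p-1)\|\partial_zf\|_{L^p}^2.
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $u_1$ and $u_2$ be two solutions with the same datum, and put
$$
w=u_2-u_1,\qquad M=\sum_{i=1}^2\big(\|\omega_i\|_Z+\|\omega_i/r\|_Z\big)\in L^2(0,T).
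$$

\emph{Step 1: the equation holds in $L^p$.}
Let $u_i^\varepsilon$, $0<\varepsilon\le1$, be the mollification of $u_i$ in space by a radial kernel. It is bounded on $(0,T)\times\R^3$, axisymmetric and divergence-free. The norm $\|u_i-u_i^\varepsilon\|_{W^{1,p}}$ is at most $C\|\nabla u_i\|_{L^p}$ and tends to $0$ with $\varepsilon$. Applying Proposition~\ref{prod} to $(u_i-u_i^\varepsilon)\cdot\nabla u_j$, we get
\begin{equation}\label{moll}
u_i\cdot\nabla u_j\in L^2_T(L^p),
\qquad
u_i^\varepsilon\cdot\nabla u_j\to u_i\cdot\nabla u_j\ \text{ in $L^p$ for a.e. }t.
\end{equation}
In particular $u_i\cdot\nabla u_j=\sum_k\partial_k(u_i^ku_j)$ in the sense of distributions. By Definition~\ref{sol}, for almost every $t$ the field
$$
u_i(t)-u_0-\int_0^t\big(\partial_z^2u_i-\PP(u_i\cdot\nabla u_i)\big)\,d\tau
$$
is curl-free. It is also divergence-free and lies in $L^{p^*}+L^p$, so it vanishes. Since $\partial_z^2u_i\in L^2_T(L^p)$, subtraction gives $w\in H^1(0,T;L^p)$, $w(0)=0$ and
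$$
\partial_tw-\partial_z^2w=-\PP(u_2\cdot\nabla w)-\PP(w\cdot\nabla u_1).
$$

\emph{Step 2: the pressure.}
The fields $u_2\cdot\nabla w$ and $w\cdot\nabla u_2$ have the same divergence, namely $\sum_{k,l}\partial_k\partial_l(u_2^kw^l)$. They therefore have the same image under $\QQ$, and
\begin{equation}\label{diff}
\partial_tw+u_2\cdot\nabla w-\partial_z^2w=F:=\QQ(w\cdot\nabla u_2)-\PP(w\cdot\nabla u_1).
\end{equation}
By Proposition~\ref{prod}, $\|F\|_{L^p}\lesssim M\|w\|_Z$.

\emph{Step 3: the energy estimate.}
Every term of \eqref{diff} is in $L^2_T(L^p)$, so we may multiply its $k$-th Cartesian component by $J(w^k)$ and integrate in space. Since $|w^k|^p\in W^{1,1}$, we have $\int u_2^\varepsilon\cdot\nabla|w^k|^p=0$. By \eqref{moll}, the transport term thus contributes nothing. Put
$$
Y=\sum_{k=1}^3\|w^k\|_{L^p}^2,\qquad V=\sum_{k=1}^3\|\partial_zw^k\|_{L^p}^2.
$$
Lemma~\ref{diss} and Young's inequality give, for almost every $t$,
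$$
\tfrac12Y'+(p-1)V\le CM\big(Y^{\frac12}+V^{\frac12}\big)Y^{\frac12}\le(p-1)V+C(1+M^2)Y.
$$
As $M^2\in L^1(0,T)$ and $Y(0)=0$, Gronwall's lemma yields $w=0$. This proves Theorem~\ref{uniq}, and with it the uniqueness part of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{diss}]
The function $\phi_\delta(\sigma)=\sigma(\sigma^2+\delta)^{\frac{p-2}2}$ is increasing, and $|\phi_\delta(\sigma)|\le|\sigma|^{p-1}$. Integration by parts on almost every vertical line gives $-\int\phi_\delta(f)\,\partial_z^2f=\int\phi_\delta'(f)|\partial_zf|^2$. Let $\delta\to0$, using dominated convergence on the left and Fatou's lemma on the right. We obtain
$$
-\int J(f)\,\partial_z^2f\ge(p-1)\|f\|_{L^p}^{2-p}\int_{\{f\ne0\}}|f|^{p-2}|\partial_zf|^2.
$$
Since $\partial_zf=0$ almost everywhere on $\{f=0\}$, H\"older's inequality shows that the right-hand side is at least $(p-1)\|\partial_zf\|_{L^p}^2$.
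\end{proof}

\begin{thebibliography}{99}

\bibitem{AGK} H.~Abidi, G.~Gui and X.~Ke, \emph{Low regularity global well-posedness of axisymmetric MHD equations with vertical dissipation and magnetic diffusion}, arXiv:2310.06432.

\bibitem{AP} H.~Abidi and M.~Paicu, \emph{Existence et unicit\'e globale pour le syst\`eme de Navier-Stokes axisym\'etrique anisotrope}, arXiv:0906.4473.

\bibitem{AP2} H.~Abidi and M.~Paicu, \emph{On the global well-posedness of 3-D Navier--Stokes equations with vanishing horizontal viscosity}, Differential Integral Equations 31 (2018), 329--352.

\bibitem{BG} L.~Boccardo and T.~Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.

\bibitem{CG} C.~Cao and Y.~Guo, \emph{On the two-dimensional Navier--Stokes equations with horizontal viscosity}, arXiv:2507.02775.

\bibitem{CDGG} J.-Y.~Chemin, B.~Desjardins, I.~Gallagher and E.~Grenier, \emph{Fluids with anisotropic viscosity}, M2AN Math. Model. Numer. Anal. 34 (2000), 315--335.

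\bibitem{Da} R.~Danchin, \emph{Axisymmetric incompressible flows with bounded vorticity}, Russian Math. Surveys 62 (2007), 475--496.

\bibitem{DW} J.~Demmel and E.~Wiedemann, \emph{Energy rigidity and weak-strong uniqueness for the 2D anisotropic Navier--Stokes equations}, arXiv:2608.19931.

\bibitem{FK} H.~Fujita and T.~Kato, \emph{On the Navier--Stokes initial value problem I}, Arch. Rational Mech. Anal. 16 (1964), 269--315.

\bibitem{If} D.~Iftimie, \emph{A uniqueness result for the Navier--Stokes equations with vanishing vertical viscosity}, SIAM J. Math. Anal. 33 (2002), 1483--1493.

\bibitem{La} O.~A.~Ladyzhenskaya, \emph{Unique global solvability of the three-dimensional Cauchy problem for the Navier--Stokes equations in the presence of axial symmetry}, Zap. Nauchn. Sem. LOMI 7 (1968), 155--177.

\bibitem{Le} J.~Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. 63 (1934), 193--248.

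\bibitem{LZZ} S.~Liang, P.~Zhang and R.~Zhu, \emph{Deterministic and stochastic 2D Navier--Stokes equations with anisotropic viscosity}, arXiv:1809.02803.

\bibitem{MB} A.~Majda and A.~Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Pa} M.~Paicu, \emph{\'Equation anisotrope de Navier-Stokes dans des espaces critiques}, Rev. Mat. Iberoamericana 21 (2005), 179--235.

\bibitem{SY} T.~Shirota and T.~Yanagisawa, \emph{Note on global existence for axially symmetric solutions of the Euler system}, Proc. Japan Acad. Ser. A 70 (1994), 299--304.

\bibitem{St57} E.~M.~Stein, \emph{Note on singular integrals}, Proc. Amer. Math. Soc. 8 (1957), 250--254.

\bibitem{St70} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{UY} M.~R.~Ukhovskii and V.~I.~Yudovich, \emph{Axially symmetric flows of ideal and viscous fluids filling the whole space}, J. Appl. Math. Mech. 32 (1968), 52--61.

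\end{thebibliography}

\end{document}
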